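\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper, total={6.2in, 9in}]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\cal C}}
\newcommand{\X}{{\cal X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Cox regression under dependent censoring\\ with an unspecified copula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a survival time that follows a proportional hazards model given covariates $X$, and let it be right censored by a time $C$ that may depend on it. Existing results that recover the distribution of $T$ in this situation take the copula of $(T,C)$ to be known, parametric or Archimedean, or they impose a regression model on $C$ as well. We show that none of this is needed. Suppose that the copula does not vary with $X$ and satisfies a tail independence condition at time zero. Then the hazard ratios and the whole baseline hazard are identified when the covariates act on $T$ and $C$ in sufficiently different ways, although the copula and the distribution of $C$ given $X$ are both nonparametric. No exclusion restriction or large support is required. With two continuous covariates the solution has a closed form, and a second theorem covers discrete and mixed designs. Counterexamples show that neither the condition at time zero nor the variation in the covariates can be omitted. We also determine the minimax rates. If the dependence vanishes like $t^\alpha$ at time zero, $0<\alpha\le1$, they are $n^{-\alpha/(2\alpha+1)}$ for the regression coefficients and $n^{-\alpha/(2\alpha+1)}\log n$ for the survival function.
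\end{abstract}

\section{Introduction}\label{sect1}

Patients often leave a study, or die of another cause, for reasons connected with their prognosis. The censoring time $C$ then depends on the survival time $T$, even given the recorded covariates $X$, and the standard analysis of the \citet{Cox72} model is biased. By the theorem of \citet{Tsiatis75} the data alone cannot repair this, so the question is how little has to be assumed. If the copula of $(T,C)$ is known, both margins can be left free \citep{Zheng95,Rivest01}. \citet{Czado23} showed that the association need not be known when the copula and both margins are parametric. They asked whether identifiability survives in semiparametric models, and named the Cox model as a case to study.

Part of their assumptions has since been removed; see \citet{Crommen25} for a review. \citet{Deresa24} allow a Cox model for $T$, with a parametric copula and a parametric model for $C$, and \citet{Deresa25} use transformation models for both times with a parametric Archimedean copula. \citet{Lo22} leave the distribution of $C$ unspecified, within a one-parameter Archimedean family. Exclusion restrictions permit nonparametric margins, with a parametric Archimedean copula \citep{Hiabu25,Akhmedov26} or a nonparametric Archimedean one \citep{Tedesco26}. Much less is known when the form of the copula is arbitrary. \citet{Heckman89} identify such a model, but they need proportional hazards for both times and covariate effects with unbounded range. The later results of \citet{Abbring03}, \citet{Lee06} and \citet{Lee13} also model both times. Without a model for $C$, \citet{Shih26} identify ratios of covariate effects under an exclusion restriction, but not the margins, and \citet{Willems25} obtain bounds on regression coefficients.

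In this paper we leave the copula and the censoring distribution unspecified at the same time, and still recover the full distribution of $T$ given $X$. The usual Cox model says that the conditional copula of $(T,C)$ is the independence copula. We assume that it is some smooth copula, the same for all $x$, and we keep the condition at time zero that was used by \citet{Czado23}. The model thus extends the usual one, and in particular $C$ may depend on $X$ in any regular way. To our knowledge it is the first model in which the survival function is identified with neither a form for the copula nor a model for $C$. We then find the exact price of this generality in the rate of convergence.

Several ingredients have precedents. Reading hazard ratios off the limit at time zero goes back to \citet{Heckman89}; the new problem is the baseline hazard at positive times, where the unknown copula intervenes. We use the overall survival probability as a control variable, much as \citet{Ahn93} use the selection probability. For Archimedean copulas the resulting identity is that of \citet{Rivest01}. \citet{Tedesco26} writes it as a Cox model, and also carries comparisons between covariate groups back to the origin. His model has a free margin for $T$, so it neither contains ours nor is contained in it. Finally, our lower bound is modelled on the one of \citet{Hall84} for a tail index.

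Section \ref{sect2} sets up the model and its basic identity. Section \ref{sect3} contains the identification theorems and the counterexamples, and Section \ref{sect4} the minimax theory. Extensions and limitations are discussed in Section \ref{sect7}. All proofs are in the Appendix.

\section{The model and some notation}\label{sect2}

Put $Y=\min(T,C)$ and $\Delta=I(T\le C)$, and let $X$ have compact support $\X\subset\mathbb R^p$. Follow-up ends at a time $\tau<\infty$. The data consist of $X$ and of the processes $N_1(t)=I(Y\le t,\Delta=1)$ and $N_Y(t)=I(Y\le t)$ for $t\le\tau$. We write $F_T$, $S_T$, $\Lambda_T$ for the distribution, survival and cumulative hazard functions of $T$ given $X$, and likewise for $C$ and $Y$. The model is
\begin{align}
\Lambda_T(t|x)&=\Lambda(t)\,r(x),\qquad r(x_0)=1,\label{cox}\\
P(T>t,\,C>c\,|\,X=x)&=K\big(S_T(t|x),S_C(c|x)\big),\label{cop}
\end{align}
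where $x_0\in\X$ is a reference point and $K$ is a copula. All four components of the \emph{structure} $\psi=(\Lambda,r,S_C,K)$ are unknown. The relative risk $r$ need not be log-linear until Section \ref{sect4}. Subscripts on a copula denote partial derivatives. We use the following regularity condition throughout.
\begin{itemize}
\item[(C1)] The function $r$ is continuous and positive, $\Lambda(0+)=0$, and $\Lambda$ has a continuous positive derivative $\lambda$ on $(0,\tau]$. The function $\Lambda_C$ is continuous on $[0,\tau]\times\X$, vanishes exactly at $t=0$, and has a continuous $t$-derivative on $(0,\tau]\times\X$. On $(0,1)^2$, both $K$ and $K_1$ are continuously differentiable and $K_{12}>0$.
\end{itemize}
Let $\lambda_1(t|x)$ be the cause-specific hazard of $T$ and $\lambda_Y(t|x)$ the hazard of $Y$. Given the law of $X$, these two continuous functions determine the law of the data and are determined by it.

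It is convenient to express the copula in terms of cumulative hazards. Define
$$\ell(a,c)=-\log K(e^{-a},e^{-c}),\qquad W=\{(a,b):0<a<b<\infty\}.$$
For fixed $a>0$ the map $c\mapsto\ell(a,c)$ is an increasing bijection from $(0,\infty)$ onto $(a,\infty)$, whose inverse we denote by $b\mapsto c(a,b)$. Put
$$R(a,b)=(\partial_a\ell)\big(a,c(a,b)\big),\qquad \pi(t,x)=\big(\Lambda_T(t|x),\Lambda_Y(t|x)\big)\in W.$$
The function $R$ depends on the copula only, and $R\equiv1$ under independence.

\begin{Lemma}\label{lem1}
Under (C1), $R$ is positive and continuously differentiable on $W$, $\partial_b\log R<1$, and
\begin{equation}\label{key}
\lambda_1(t|x)=\lambda(t)\,r(x)\,R\big(\Lambda(t)r(x),\Lambda_Y(t|x)\big),\qquad (t,x)\in(0,\tau]\times\X.
\end{equation}
\end{Lemma}

The censoring distribution enters (\ref{key}) only through the observable $\Lambda_Y$. This is why it needs no model.

\section{Identifiability}\label{sect3}

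We say that $(r,\Lambda)$ is identified at a structure, within a class of structures, if every member of the class that generates the same law of the data has the same $r$, and the same $\Lambda$ on $[0,\tau]$. Our basic assumption on the dependence is
\begin{itemize}
\item[(C2)] $\lim_{t\to0}P(C\le t\,|\,T=t,X=x)=0$ for every $x\in\X$.
\end{itemize}
This is condition (C2b) of \citet{Czado23}, taken at time zero. It is equivalent to $R(\pi(t,x))\to1$. It does not restrict the dependence at later times.

We first treat continuous covariates. Suppose that some coordinates of $x$ can be varied in a neighbourhood of $x_0$ without leaving $\X$, and let $\nabla$ be the gradient at $x_0$ in these coordinates. Write $\Lambda_1(t)=\int_0^t\lambda_1(s|x_0)\,ds$.

\begin{Theorem}{\bf[Continuous covariates]}\label{closed}
Suppose that (C1) and (C2) hold, and that
\begin{itemize}
\item[(C3)] for all $t$ in a dense subset of $(0,\tau)$, the functions $r$ and $\Lambda_C(t|\cdot)$ are differentiable at $x_0$ in these coordinates, with linearly independent gradients.
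\end{itemize}
Then $(r,\Lambda)$ is identified within the class of all structures satisfying (C1) and (C2). Explicitly,
\begin{equation}\label{rform}
r(x)=\lim_{t\to0}\frac{\lambda_1(t|x)}{\lambda_1(t|x_0)},
\end{equation}
there are unique continuous functions $A$ and $B$ on $(0,\tau]$ such that on the dense subset
\begin{equation}\label{AB}
\nabla\log\lambda_1(t|\cdot)=A(t)\,\nabla\log r+B(t)\,\nabla\Lambda_Y(t|\cdot),
\end{equation}
and, the first integral below being improper at zero,
\begin{align}
G(t)&=\int_0^tA(s)\exp\Big\{\int_s^tB(u)\,d\Lambda_Y(u|x_0)\Big\}\,d\Lambda_1(s)>0,\label{Gform}\\
\Lambda(t)&=\lim_{s\to0}\,\Lambda_1(s)\exp\Big\{\int_s^t\frac{d\Lambda_1(u)}{G(u)}\Big\}.\label{Lform}
\end{align}
\end{Theorem}

Under independence $A=1$ and $B=0$, so $G=\Lambda_1$ and (\ref{Lform}) returns the usual answer $\Lambda=\Lambda_1$. In general $A$ and $B$ are two observable functions that correct the Nelson--Aalen formula for the unknown dependence. For instance, if $K$ is the Clayton copula with parameter $\theta>0$, then $R(a,b)=e^{\theta(a-b)}$, $A=1+\theta\Lambda$ and $B=-\theta$.

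Condition (C3) involves an arbitrarily small neighbourhood of one covariate value. If $r(x)=\exp(\beta^\top x)$ and the true censoring time happens to follow a Cox model with coefficient $\gamma$, it says that the parts of $\beta$ and $\gamma$ belonging to the continuous covariates are not proportional. No coefficient has to vanish. The competing structures are not required to satisfy any model for $C$.

Many studies have fewer than two continuous covariates. To cover them, associate with each $x$ the curve $t\mapsto(F_T(t|x),F_C(t|x))$ in the unit square. When two such curves pass through the same point, the unknown factor $R$ in (\ref{key}) takes the same value on both and can be eliminated. If they do so at different times, this links the baseline hazard at these two times. The next theorem shows that one backward link from each time is enough. It needs a quantitative form of (C2):
\begin{itemize}
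\item[(C4)] There are $b_0>0$ and a nondecreasing $\omega:(0,\infty)\to[0,\infty)$, with $\int_0^1\omega(a)a^{-1}da<\infty$, such that
$$|\log R(a,b)-\log R(a',b)|\le\omega(a)\log(a/a')$$
whenever $(a,b)$ and $(a',b)$ lie in the range of $\pi$, $a'\le a$ and $b\le b_0$.
\end{itemize}

\begin{Theorem}{\bf[General covariates]}\label{cross}
Suppose that (C1), (C2) and (C4) hold, and that
\begin{itemize}
\item[(C5)] for every $t\in(0,\tau]$ there are $s\in(0,t)$ and $x,x'\in\X$ such that $F_T(t|x)=F_T(s|x')$ and $F_C(t|x)=F_C(s|x')$.
\end{itemize}
Then $(r,\Lambda)$ is identified within the class of all structures satisfying (C1), (C2) and (C4).
\end{Theorem}

As an example, take one continuous covariate $X_1$ and a treatment indicator $X_2$. Let the true margins be Weibull proportional hazards models with shapes $\rho_T,\rho_C$ and coefficients $\beta,\gamma$, where $\beta_1\gamma_2\ne\beta_2\gamma_1$ and $\rho_C\beta_1\ne\rho_T\gamma_1$. The two equations in (C5) are solved by
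$$x'-x=\pm(\xi,1)^\top,\qquad \xi=\frac{\rho_T\gamma_2-\rho_C\beta_2}{\rho_C\beta_1-\rho_T\gamma_1},\qquad \log\frac ts=\Big|\frac{\beta_1\gamma_2-\beta_2\gamma_1}{\rho_C\beta_1-\rho_T\gamma_1}\Big|.$$
So (C5) holds if $X_1$ ranges, in both arms, over a common interval of length at least $|\xi|$.

The two theorems also make the validity of the standard analysis a property of the observed law. That analysis is correct when $\lambda_1(t|x)=\lambda(t)r(x)$, and then $\lambda_1$ has proportional hazards form. Conversely, if $\lambda_1$ has this form, an independence structure in the class reproduces the data, and identifiability forces $\lambda_1(t|x)=\lambda(t)r(x)$. Hence, \emph{under the conditions of either theorem, the dependence can be ignored if and only if the cause-specific hazards are proportional.}

We now check (C2) and (C4) for common copulas. Let $\C(u,v)=u+v-1+K(1-u,1-v)$ be the copula that links the distribution functions. We say that $\C$ has \emph{order} $\alpha\in(0,1]$ if it is smooth on $(0,1)^2$ and, for all $\kappa>1$ and all $i+j\ge1$,
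\begin{equation}\label{order}
(u\partial_u)^i(v\partial_v)^j\,\C(u,v)=O(u^{1+\alpha})\quad\text{as }u\to0,\text{ uniformly for }u/\kappa\le v\le\kappa u.
\end{equation}
When this is sharp, $1/(1+\alpha)$ is the coefficient of tail dependence of \citet{Ledford96}.

\begin{Theorem}{\bf[Frank, Gumbel and Gaussian copula]}\label{spec}
Under (C1), conditions (C2) and (C4) hold
\begin{itemize}
\item[(i)] for all margins, if $\C$ is twice continuously differentiable on $[0,u_0]^2$ for some $u_0>0$, as are the Frank copula and the survival Clayton (gamma frailty) copula;
\item[(ii)] if $\C$ has some order $\alpha$ and $F_C/F_T$ is bounded away from $0$ and $\infty$ on $(0,\tau]\times\X$.
\end{itemize}
The Frank copula has order $1$, the Gumbel copula with parameter $\theta$ has order $2^{1/\theta}-1$, and the Gaussian copula with correlation $\theta\in(-1,1)$ has every order $\alpha\le1$ with $\alpha<(1-\theta)/(1+\theta)$.
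\end{Theorem}

The last result of this section shows that assumptions of the above kind are unavoidable.

\begin{Theorem}{\bf[Failure of identifiability]}\label{fail}
Let a structure satisfy (C1), (C2) and (C4). Within the class of such structures, $\Lambda$ is not identified in either of the following cases:
\begin{itemize}
\item[(i)] $\X$ is finite, and the curves belonging to different values of $x$ have only finitely many common points;
\item[(ii)] $\Lambda_C(t|x)=\Lambda_0(t)r(x)^\kappa$ for some real $\kappa$, and the derivative of $\log\Lambda_0-\kappa\log\Lambda$ has no zero in $(0,\tau]$.
\end{itemize}
Moreover, if $K$ is the independence copula and $\Lambda_C\ge2\Lambda_T$, then the same law of the data is generated by a structure that satisfies (C1), violates (C2), and has baseline $2\Lambda$.
\end{Theorem}

Case (i) includes the typical two-arm trial without further covariates. Case (ii) includes the typical pair of Cox models with proportional coefficients. In both cases the hazard ratios are still given by (\ref{rform}), and it is the baseline that is lost. The final statement shows that (C2) cannot be dropped, even when (C3) and (C5) hold.

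\section{Estimation}\label{sect4}

We now ask how accurately the model can be estimated from $n$ independent observations. Let $\tau=1$, $x_0=0$, $r(x)=\exp(\beta^\top x)$ and $\X=[-1,1]^q\times\{0,1\}^{p-q}$, where $p\ge2$ and $1\le q\le p$. The law of $X$ is fixed and need not be known. We assume that it has a density, with respect to the product of Lebesgue and counting measure, that is bounded away from zero.

Fix $\alpha\in(0,1]$, an integer $m\ge4(q+1)$ and a constant $M>1$. Let $\Psi=\Psi(\alpha,m,M)$ be the class of structures that satisfy (C1) and the following conditions, for all $0<s\le t\le1$ and $x,x'\in\X$.
\begin{itemize}
\item[(E1)] $\|\beta\|\le M$, the limit $\lambda(0)=\lambda(0+)$ exists, and $\lambda,\lambda_1,\lambda_Y$ take values in $[1/M,M]$.
\item[(E2)] The functions $\lambda_1$ and $\lambda_Y$ are $m$ times continuously differentiable in $t$ and the continuous covariates, and for $i+|k|\le m$,
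$$\big|(t\partial_t)^i\partial_x^k\{\lambda_1(t|x)-\lambda(0)e^{\beta^\top x}\}\big|\le Mt^\alpha,\qquad \big|(t\partial_t)^i\partial_x^k\lambda_Y(t|x)\big|\le M.$$
\item[(E3)] $|\log R(\pi(t,x))|\le Mt^\alpha$ and, with the logarithm of $\pi$ taken coordinatewise,
$$|\log R(\pi(t,x))-\log R(\pi(s,x'))|\le Mt^\alpha\,\|\log\pi(t,x)-\log\pi(s,x')\|_1.$$
\item[(E4)] Condition (C5) holds with an earlier time that is at most $(1-1/M)t$.
\end{itemize}
By the chain rule and the proof of Theorem \ref{spec}, (E1)--(E3) hold for large $M$ when the copula has order $\alpha$ and both marginal hazards are smooth and positive on $[0,1]\times\X$.

Put
$$\delta=n^{-1/(2\alpha+1)},\qquad\eps=\delta^\alpha=n^{-\alpha/(2\alpha+1)},\qquad w(t)=\delta\eps\max(1,t/\delta)^{3/4}.$$
We measure the fit of a structure $\psi$ by weighted cumulative sums of martingale residuals, of the kind used for model checking by \citet{Lin93}:
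$$Z_n(\psi)=\max_{j\in\{1,Y\}}\sup_{Q,\ t\le1}\frac1{nw(t)}\Big|\sum_{i=1}^nI(X_i\in Q)\Big\{N_{ji}(t)-\int_0^tI(Y_i\ge u)\lambda_{j,\psi}(u|X_i)\,du\Big\}\Big|,$$
where $Q$ ranges over the rectangles of $\mathbb R^p$. Let $\hat\psi\in\Psi$ satisfy $Z_n(\hat\psi)\le\inf_\Psi Z_n+1$, and let $\hat\beta,\hat\lambda,\hat S_T$ be the quantities belonging to $\hat\psi$. A measurable choice exists, because $Z_n$ is continuous for the supremum norm of the cumulative hazards and these form a separable set.

\begin{Theorem}{\bf[Upper bound]}\label{upper}
We have
$$\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{\psi\in\Psi}P_\psi\Big(\|\hat\beta-\beta\|>L\eps\ \text{ or }\ \sup_{t\le1}\Big|\log\frac{\hat\lambda(t)}{\lambda(t)}\Big|>L\eps\log n\Big)=0.$$
In particular, $\sup_{t\le1,\,x\in\X}|\hat S_T(t|x)-S_T(t|x)|=O_P(\eps\log n)$ uniformly over $\Psi$.
\end{Theorem}

\begin{Theorem}{\bf[Lower bound]}\label{lower}
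Let $M$ be large enough, depending on $\alpha$, $m$ and $p$. For every $t_0\in(0,1]$ and $x\in\X$ there is $L>0$ such that, for all large $n$ and all estimators $\check\beta$ and $\check S$,
$$\sup_{\psi\in\Psi}P_\psi\big(\|\check\beta-\beta\|\ge L\eps\big)\ge\frac14,\qquad\sup_{\psi\in\Psi}P_\psi\big(|\check S-S_T(t_0|x)|\ge L\eps\log n\big)\ge\frac14.$$
\end{Theorem}

The two bounds match, including the logarithm, and the rates do not depend on the number of covariates. For $\alpha=1$ they are $n^{-1/3}$ and $n^{-1/3}\log n$. The reason for them is visible in the proof of the lower bound. Away from time zero, raising $\Lambda_T$ to a power close to one can be offset exactly by a change of copula. The power must therefore be learned from the roughly $n\delta$ earliest events. Its error, of order $\eps$, is then extrapolated from time $\delta$ to time $t_0$, which costs a factor $\log(t_0/\delta)$.

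\section{Discussion and future research}\label{sect7}

We have shown that the Cox model can be identified and estimated without independent censoring, without a form for the copula and without a model for the censoring time. The assumption that replaces independence is that the copula is constant in $x$, together with a condition at time zero.

Some extensions are immediate. The copula and the baseline may depend on further covariates, since the theorems can be applied conditionally on them. If $C$ also has proportional hazards, the roles of $T$ and $C$ can be exchanged. The proofs of Theorems \ref{closed} and \ref{cross} also cover $\Lambda_T=H(\Lambda(t)r(x))$ for a known smooth $H$ with $H'>0$, $H(0)=0$ and $H'(0)=1$, such as the proportional odds model. One only has to replace $R(a,b)$ by $H'(a)R(H(a),b)$.

There are also limitations. Dependence that persists at time zero is excluded by (C2), and Theorem \ref{fail} shows that this is the cost of a nonparametric copula. There remains a gap between the sufficient conditions (C3) and (C5) and the negative cases of that theorem. Our estimator serves to establish the optimal rates. It uses $\alpha$ and $M$, and we give no algorithm, limit distribution or numerical study for it. An adaptive and easily computed estimator, perhaps based on (\ref{Lform}), is the natural next step. It would also be useful to know which nonparametric classes of copulas restore the rate $n^{-1/2}$.

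\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{Lemma}{0}

\noindent{\bf Proof of Lemma \ref{lem1}.}
Since $K_{12}>0$, the functions $K$, $K_1$ and $K_2$ are positive on $(0,1)^2$. Hence $\partial_c\ell>0$, and $c(a,b)$ is continuously differentiable with $\partial_bc>0$. Differentiating $\ell$ gives
\begin{equation}\label{RK}
R(a,b)=e^{b-a}K_1\big(e^{-a},e^{-c(a,b)}\big).
\end{equation}
So $R$ is positive and continuously differentiable, and $e^{-b}R$ has a negative $b$-derivative. By (\ref{cop}), $\Lambda_Y=\ell(\Lambda_T,\Lambda_C)$ and $P(C>t|T=t,X=x)=K_1(S_T(t|x),S_C(t|x))$. The subdensity of an uncensored event is therefore $\lambda r\,e^{-\Lambda_T}K_1(S_T,S_C)$. Dividing by $e^{-\Lambda_Y}$ and using (\ref{RK}) yields (\ref{key}). Formula (\ref{RK}) also shows that (C2) is equivalent to $R(\pi(t,x))\to1$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{closed}.}
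Formula (\ref{rform}) follows from (\ref{key}) and (C2). Since
$$\nabla\Lambda_Y=(\partial_a\ell)\,\Lambda\,\nabla r+(\partial_c\ell)\,\nabla\Lambda_C,\qquad\partial_c\ell>0,$$
condition (C3) is equivalent to the same condition with $\Lambda_Y$ in place of $\Lambda_C$. In that form it involves only identified functions. It therefore holds for every structure in the class that generates the same law, and it suffices to prove the formulas.

Taking the logarithmic gradient of (\ref{key}) gives (\ref{AB}) with
$$A(t)=1+(a\,\partial_a\log R)(\pi(t,x_0)),\qquad B(t)=(\partial_b\log R)(\pi(t,x_0))<1.$$
These functions are continuous. They are unique because (\ref{AB}) determines them on a dense set. Now define $G(t)=\Lambda(t)R(\pi(t,x_0))>0$. By (\ref{key}), $G\lambda/\Lambda=\lambda_1(\cdot|x_0)$, and hence
$$G'=G\Big\{A\frac\lambda\Lambda+B\lambda_Y(\cdot|x_0)\Big\}=A\lambda_1(\cdot|x_0)+B\lambda_Y(\cdot|x_0)\,G.$$
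Solving this linear equation on $[s,t]$, with $\Lambda_Y=\Lambda_Y(\cdot|x_0)$, we get
$$G(t)=G(s)\exp\Big\{\int_s^tB\,d\Lambda_Y\Big\}+\int_s^tA(u)\exp\Big\{\int_u^tB\,d\Lambda_Y\Big\}\,d\Lambda_1(u).$$
Because $B<1$, the first term lies between $0$ and $G(s)e^{\Lambda_Y(\tau)}$, which tends to zero as $s\to0$. This proves (\ref{Gform}). Finally $\Lambda(t)=\Lambda(s)\exp\{\int_s^td\Lambda_1/G\}$, and $\Lambda_1(s)/\Lambda(s)\to1$ by (C2). This proves (\ref{Lform}). \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{cross}.}
Let a second structure in the class, marked by tildes, generate the same law. By (\ref{rform}), whose proof used only (C1) and (C2), $\tilde r=r$. By (\ref{key}) and (C2) at $x_0$, the function $g=\log(\tilde\lambda/\lambda)$ extends continuously to $[0,\tau]$ with $g(0)=0$. Put $\mu(t)=\max_{[0,t]}|g|$ and $D=\log(\tilde\Lambda/\Lambda)$. As $\tilde\Lambda/\Lambda$ is an average of $e^g$, we have $|D|\le\mu$, and so
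\begin{equation}\label{Dprime}
|D'|=\frac\lambda\Lambda\,|e^{g-D}-1|\le c_1\,\mu\,\frac\lambda\Lambda,\qquad c_1=2e^{2\mu(\tau)}.
\end{equation}

The points in the range of $\tilde\pi$ with $b\ge b_0$ form a compact subset of the convex open set $W$, and $\log\tilde R$ is Lipschitz on its convex hull. After increasing $\tilde\omega$ by a constant on a half-line $[a_0,\infty)$ with $a_0>0$, we may thus assume that (C4) holds for the second structure without the restriction $b\le b_0$.

Fix $t\in(0,\tau]$ and take $s,x,x'$ from (C5). Then $\pi(t,x)=\pi(s,x')=:(a,b)$. The second structure has the same $\Lambda_Y$, so $\tilde\pi(t,x)=(ae^{D(t)},b)$ and $\tilde\pi(s,x')=(ae^{D(s)},b)$. Applying (\ref{key}) to both structures at both points gives
$$e^{g(t)}\tilde R(ae^{D(t)},b)=R(a,b)=e^{g(s)}\tilde R(ae^{D(s)},b).$$
For $u\in[s,t]$ we have $ae^{\mu(\tau)}\le c_2\Lambda(u)$, where $c_2=e^{\mu(\tau)}\max r$. Hence, by (C4) and (\ref{Dprime}),
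$$|g(t)-g(s)|\le\tilde\omega(ae^{\mu(\tau)})\,|D(t)-D(s)|\le\int_s^t\mu\,d\nu,\qquad d\nu=c_1\,\tilde\omega(c_2\Lambda)\frac{d\Lambda}\Lambda.$$
The measure $\nu$ is finite on $(0,\tau]$ and has no atoms.

Consider the continuous function $\varphi(t)=|g(t)|-\int_0^t\mu\,d\nu$ on $[0,\tau]$. We have just shown that for every $t>0$ there is $s<t$ with $\varphi(s)\ge\varphi(t)$. The smallest maximizer of $\varphi$ is therefore $0$, so $\varphi\le0$. It follows that $\mu(t)\le\int_0^t\mu\,d\nu$ for all $t$, and Gronwall's inequality gives $\mu\equiv0$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{spec}.}
(i) Near the origin $\ell$ is twice continuously differentiable up to the boundary. Since $\ell(a,0)=a$ and $\ell(0,c)=c$, its gradient at the origin is $(1,1)$. So $R\to1$ at the origin, and $c(a,b)$ and $\log R$ have bounded gradients nearby. As $a-a'\le a\log(a/a')$, (C4) holds with $\omega(a)$ a multiple of $a$.

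(ii) By (\ref{RK}), $\log R=b-a+\log\{1-\C_1(u,v)\}$, where $u=1-e^{-a}$ and $u+v-\C(u,v)=1-e^{-b}$. On a sector $u/\kappa\le v\le\kappa u$, (\ref{order}) shows that $\C_1$, $\C_2$, $u\C_{11}$ and $u\C_{12}$ are $O(u^\alpha)$. Integration along rays gives $\C=O(u^{1+\alpha})$, so $b/a=1+v/u+o(1)$. Near the origin the range of $\pi$ thus lies in a sector $1+1/\kappa'\le b/a\le\kappa'$. By monotonicity of $b$ in $v$, this sector corresponds to a subset of a sector in $(u,v)$. There $v$ has bounded derivatives with respect to $a$ and $b$, and therefore
$$|\log R|+|a\,\partial_a\log R|+|b\,\partial_b\log R|=O(a^\alpha).$$
The sector is convex in the coordinates $(\log a,\log b)$. This gives (C2), and (C4) with $\omega(a)$ a multiple of $a^\alpha$.

The Frank copula is $uv$ times a function that is smooth on $[0,1]^2$, so it has order $1$. The Gumbel copula is $\exp\{-(y_1^\theta+y_2^\theta)^{1/\theta}\}$ with $y_1=-\log u$ and $y_2=-\log v$. On a sector $y_1-y_2$ is bounded. The exponent is then $-2^{1/\theta}y_1+O(1)$, and all its derivatives in $(y_1,y_2)$ are bounded, by homogeneity. This gives order $2^{1/\theta}-1$.

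For the Gaussian copula, $\C_1=\Phi(\zeta)$ with $\zeta=(z_v-\theta z_u)/(1-\theta^2)^{1/2}$ and $z_u=\Phi^{-1}(u)$. Here $u\partial_uz_u=\int_0^\infty\exp(z_uy-y^2/2)\,dy$, so $(u\partial_u)^iz_u$ is bounded near $u=0$ for each $i\ge1$. On a sector, $z_v-z_u$ is thus bounded, $\zeta\to-\infty$, and $\zeta^2\sim2\{(1-\theta)/(1+\theta)\}\log(1/u)$. Each expression $(u\partial_u)^i(v\partial_v)^j\C_1$ is bounded by a polynomial in $|\zeta|$ times $e^{-\zeta^2/2}$, and is hence $O(u^\alpha)$ for $\alpha<(1-\theta)/(1+\theta)$. The same holds for $\C_2$ by symmetry, and (\ref{order}) follows. \hfill$\Box$

\bigskip
The negative results rest on the following converse of Lemma \ref{lem1}.

\begin{Lemma}\label{pert}
Let a structure satisfy (C1), and let $\tilde\Lambda$ and $\tilde r$ be as in (C1). Let $\tilde R$ be positive and continuously differentiable on $W$, equal to $R$ outside a compact subset of $W$, and such that $\partial_b\log\tilde R<1$. Suppose that on $(0,\tau]\times\X$,
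$$\tilde\pi:=(\tilde\Lambda\tilde r,\Lambda_Y)\in W\quad\text{and}\quad\tilde\lambda_1:=\tilde\lambda\,\tilde r\,\tilde R(\tilde\pi)\le\lambda_Y.$$
Then $\tilde\Lambda$, $\tilde r$ and $\tilde R$ belong to a structure that satisfies (C1) and has observable hazards $\tilde\lambda_1$ and $\lambda_Y$.
\end{Lemma}

\noindent{\bf Proof.}
The curves $a\mapsto\ell(a,c)$, $c>0$, fill $W$ and solve $db/da=R(a,b)$. Choose $a_0>0$ such that the compact set lies in $\{a>a_0\}$. Let $\tilde\ell(\cdot,c)$ solve $db/da=\tilde R(a,b)$ and agree with $\ell(\cdot,c)$ on $(0,a_0]$. This solution exists for all $a>0$. Indeed, near a finite endpoint it would stay outside the compact set, and would there coincide with one of the original curves, which can be continued.

By differentiability of solutions in their initial values, $\tilde\ell$ is continuously differentiable and $\partial_c\tilde\ell>0$. Moreover $\tilde\ell(a,c)>a$, and $\tilde\ell(\cdot,c)=\ell(\cdot,c)$ when $c$ is small or large. So $\tilde K(u,v)=\exp\{-\tilde\ell(-\log u,-\log v)\}$ has the boundary values of a copula. We have $\tilde K_1=e^{a-b}\tilde R(a,b)$ at $b=\tilde\ell(a,c)$. This is continuously differentiable, and $\tilde K_{12}>0$ because $\partial_b\log\tilde R<1$. Hence $\tilde K$ is a copula as in (C1).

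Define $\tilde\Lambda_C$ by $\tilde\ell(\tilde\Lambda\tilde r,\tilde\Lambda_C)=\Lambda_Y$. Then $0<\tilde\Lambda_C\le\Lambda_Y$, and differentiation gives $(\partial_c\tilde\ell)\,\partial_t\tilde\Lambda_C=\lambda_Y-\tilde\lambda_1\ge0$. So $\tilde\Lambda_C$ is a cumulative hazard as in (C1). Extend the margins beyond $\tau$ in any continuous way and apply Lemma \ref{lem1}. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{fail}.}
Write $C^1_c$ for continuously differentiable functions with compact support. We first find an open interval $J$, with closure in $(0,\Lambda(\tau))$, such that for every $k\in C^1_c(J)$ there is $k^*\in C_c^1(W)$ with
\begin{equation}\label{lift}
k^*(\pi(t,x))=k(\Lambda(t))\quad\text{for all }(t,x)\in(0,\tau]\times\X.
\end{equation}
In case (i), choose $J$ so that each arc $\{\pi(t,x):\Lambda(t)\in\bar J\}$ is disjoint from the curves $\pi(\cdot,x')$, $x'\ne x$. Let $\chi_x\in C_c^1(W)$ equal one on this arc and zero on those curves, and take $k^*(a,b)=\sum_x\chi_x(a,b)k(a/r(x))$.

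In case (ii), take any $J$ and put $f=\log\Lambda_0-\kappa\log\Lambda$. The function $\log c(a,b)-\kappa\log a$ takes the value $f(t)$ at $\pi(t,x)$. Compose it with $k\circ\Lambda\circ f^{-1}$, extended by zero, and multiply by a function in $C_c^1(W)$ that equals one on $\{\pi(t,x):\Lambda(t)\in\bar J,\,x\in\X\}$. The result satisfies (\ref{lift}).

Now take a nonzero smooth $k$ with compact support in $J$, and let $k_1(y)=k(y)+yk'(y)$. For small $h>0$ put $\tilde r=r$ and $\tilde\Lambda=\Lambda\{1+hk(\Lambda)\}$, so that $\tilde\lambda=\lambda\{1+hk_1(\Lambda)\}$. The map $\Gamma(a,b)=(a\{1+hk^*(a,b)\},b)$ is a diffeomorphism of $W$, it is the identity outside a compact set, and $\tilde\pi=\Gamma\circ\pi$. Define
$$\tilde R=\{R/(1+hk_1^*)\}\circ\Gamma^{-1}.$$
Then $\tilde\lambda_1=\lambda_1$. As $h\to0$, $\tilde R-R$ and its gradient tend to zero uniformly and vanish outside a fixed compact set, so $\partial_b\log\tilde R<1$ for small $h$. Lemma \ref{pert} gives a structure with the same law of the data and $\tilde\Lambda\ne\Lambda$. It satisfies (C2) and (C4), since nothing has changed near the origin.

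For the last statement, let $U$ have the Beta$(2,2)$ distribution and put $\tilde\ell(a,c)=a/2+E\max(aU,c)$. Then $\tilde\ell(a,0)=a$ and $\tilde\ell(0,c)=c$. The derivatives
$$\partial_a\tilde\ell=\tfrac12+E\{UI(U>c/a)\},\qquad\partial_c\tilde\ell=P(U<c/a)$$
are positive and continuously differentiable, and $\partial_a\partial_c\tilde\ell\le0$. So $\tilde\ell$ defines a copula as in (C1). For $c\ge a$ we have $\tilde\ell=a/2+c$ and $\partial_a\tilde\ell=1/2$. With the margins $2\Lambda_T$ and $\Lambda_C$ we obtain $\tilde\Lambda_Y=\Lambda_T+\Lambda_C=\Lambda_Y$ and $\tilde\lambda_1=\lambda r=\lambda_1$. Since $\tilde R(\tilde\pi)=1/2$, (C2) fails. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{upper}.}
Only derivatives up to order $4(q+1)$ will be used, so we write $m=4(q+1)$. The constants in $\lesssim$ and $\gtrsim$ do not depend on $n$, on the true $\psi\in\Psi$, or on time points and covariate values. A cube is a cube in the continuous covariates, with the binary ones held fixed.

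\smallskip\noindent\emph{Step 1: the noise.} For $\sigma\le1$, consider the summands in $Z_n(\psi)$ as functions of one observation, indexed by $Q$ and $t\le\sigma$. They have mean zero and the envelope $I(Y\le\sigma)+M\sigma$, whose second moment is $\lesssim\sigma$. They are differences of functions from two VC-subgraph classes of bounded index, because both terms in braces are nonnegative and monotone in $t$. For such classes the expected supremum of the centred empirical mean is at most a constant times $n^{-1/2}$ times the $L_2$ norm of the envelope \citep[Theorems 2.6.7 and 2.14.1]{vdV96}. This gives the bound $(\sigma/n)^{1/2}$. Taking $\sigma=\min(2^k\delta,1)$ and using $(\delta/n)^{1/2}=\delta\eps$, we get
$$E_\psi Z_n(\psi)\lesssim\sum_{k\ge0}2^{k/2-3k/4}\lesssim1.$$
By the same inequality, with probability tending to one uniformly in $\psi$, the empirical and true probabilities of $\{X\in Q,Y>1\}$ differ by at most $n^{-1/3}$ for all $Q$.

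Fix $z>0$ and work on the event where this holds and $Z_n(\psi)\le z$. Then $Z_n(\hat\psi)\le z+1$. From now on constants may depend on $z$, and $n$ is large. By Markov's inequality it suffices to prove the two bounds of the theorem on this event.

Put $d_j=\hat\lambda_j-\lambda_j$ for $j\in\{1,Y\}$. Let $J\subset(0,\sigma]$ be an interval and $Q\subset\X$ a cube of side $l\gtrsim\eps^{1/m}$. Since $l^q\gtrsim n^{-1/12}$, the empirical probability of $\{X\in Q,Y>1\}$ is $\gtrsim l^q$. Subtracting the residual sums of $\psi$ and $\hat\psi$ at the endpoints of $J$, we find that
\begin{equation}\label{box}
\text{if $d_j\ge\eta$ or $d_j\le-\eta$ throughout $J\times Q$, then}\quad\eta\,|J|\,l^q\lesssim w(\sigma).
\end{equation}

\smallskip\noindent\emph{Step 2: time zero.} Let $d(x)=\hat\lambda(0)e^{\hat\beta^\top x}-\lambda(0)e^{\beta^\top x}$ and $\eta_0=\|\hat\beta-\beta\|+|\hat\lambda(0)-\lambda(0)|$. The function $d$ and its derivatives up to order $m$ are $\lesssim\eta_0$ in absolute value. Evaluating $d$ at $0$ and at the unit vectors shows that $\max_\X|d|\gtrsim\eta_0$. So on some cube of side $\gtrsim1$, $d$ has constant sign and $|d|\gtrsim\eta_0$. By (E2), $|d_1-d|\le2M\eps$ for $t\le\delta$. Hence either $\eta_0\lesssim\eps$, or (\ref{box}) applies with $J=(0,\delta]$ and gives $\eta_0\delta\lesssim\delta\eps$. In both cases
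\begin{equation}\label{beta}
\|\hat\beta-\beta\|+|\hat\lambda(0)-\lambda(0)|\lesssim\eps.
\end{equation}

\smallskip\noindent\emph{Step 3: the observable hazards.} Fix $\sigma\in[\delta,1]$ and the binary covariates, and let $f(s,x)=d_j(\sigma s|x)$ on $[1/2,1]\times[-1,1]^q$. By (E2) and (\ref{beta}), $f$ and its derivatives up to order $m$ are $\lesssim N$ in absolute value, where $N=\sigma^\alpha$ for $j=1$ and $N=1$ for $j=Y$. Let $\eta=\max|f|$ and suppose that $\eta\ge\eps$. The Landau--Kolmogorov inequality on an interval, applied along each coordinate, bounds the gradient of $f$ by a multiple of $\eta^{1-1/m}N^{1/m}$. So $f$ has constant sign and $|f|\ge\eta/2$ on a $(q+1)$-dimensional cube of side $l\gtrsim(\eta/N)^{1/m}\ge\eps^{1/m}$. Now (\ref{box}) gives
$$\eta\,(\eta/N)^{1/4}\lesssim w(\sigma)/\sigma=\eps\,(\delta/\sigma)^{1/4},\qquad\text{and hence}\qquad\eta\lesssim\eps\,(\delta^{1-\alpha}N/\sigma)^{1/4}.$$
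As $\delta\le\sigma$, this means $\eta\lesssim\eps$ for $j=1$ and $\eta\lesssim\eps\sigma^{-\alpha/4}$ for $j=Y$. These bounds are trivial if $\eta<\eps$.

For $t\le\delta$ we have $|d_1|\lesssim\eps$ by Step 2, and $|d_Y|\lesssim1$ by (E1). Integration gives $|\hat\Lambda_Y-\Lambda_Y|\lesssim\min(t,\delta)+\eps t^{1-\alpha/4}$. Since $\Lambda_Y$ and $\hat\Lambda_Y$ are of exact order $t$, we conclude that on $(0,1]\times\X$,
\begin{equation}\label{obs}
\Big|\log\frac{\hat\lambda_1(t|x)}{\lambda_1(t|x)}\Big|\lesssim\eps,\qquad t^\alpha\Big|\log\frac{\hat\Lambda_Y(t|x)}{\Lambda_Y(t|x)}\Big|\lesssim\eps.
\end{equation}

\smallskip\noindent\emph{Step 4: the baseline.} Define $g$, $\mu$ and $D$ as in the proof of Theorem \ref{cross}, with $\hat\psi$ as the second structure. By (E1) $g$ is bounded, so (\ref{Dprime}) gives $|D'(u)|\lesssim\mu(u)/u$. For $t\le\delta$, (\ref{key}) at $x=0$, (E3) and (\ref{obs}) give $|g(t)|\lesssim\eps$.

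For $t>\delta$ take $s\le(1-1/M)t$ and $x,x'$ from (E4), so that $\pi(t,x)=\pi(s,x')$. Then $s\gtrsim t$, because $\Lambda(t)/\Lambda(s)=r(x')/r(x)$ is bounded. Apply (\ref{key}) to both structures at both points. The factor $R$ of the true structure cancels. By (\ref{beta}), (\ref{obs}) and condition (E3) for $\hat\psi$,
$$|g(t)-g(s)|\lesssim\eps+t^\alpha\|\log\hat\pi(t,x)-\log\hat\pi(s,x')\|_1.$$
The first coordinate of the difference on the right is $D(t)-D(s)+(\hat\beta-\beta)^\top(x-x')$. The second is the difference of the values of $\log(\hat\Lambda_Y/\Lambda_Y)$ at $(t,x)$ and $(s,x')$. Using (\ref{beta}) and (\ref{obs}) again,
$$|g(t)-g(s)|\lesssim\eps+\int_s^t\mu(u)u^{\alpha-1}\,du.$$
Repeating this from $s$, we reach $(0,\delta]$ in $\lesssim\log n$ steps, whose time intervals do not overlap. Therefore
$$\mu(t)\lesssim\eps\log n+\int_0^t\mu(u)u^{\alpha-1}\,du,\qquad t\le1.$$
Gronwall's inequality gives $\mu(1)\lesssim\eps\log n$. Together with (\ref{beta}) this proves the theorem. \hfill$\Box$

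\bigskip\noindent{\bf Proof of Theorem \ref{lower}.}
Let $e_1,e_2$ be the first two unit vectors. Let $\psi$ have the independence copula, $\Lambda(t)=t$, $\beta=2e_1$ and $\Lambda_C(t|x)=te^{x_2}$. Then $\lambda_1=e^{2x_1}$ and $\lambda_Y=e^{2x_1}+e^{x_2}$, and on the range of $\pi$ we have $b/a\ge1+e^{-3}>1.04$ and $b<11$.

\smallskip\noindent\emph{The alternative.} Put $h=c_0\eps$, where $c_0\in(0,1]$ is chosen below. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
\begin{gather*}
\tilde\beta=(1+h)\beta,\qquad\tilde\Lambda(t)=t\exp\{h\chi(t/\delta)\log(t/\delta)\},\\
V(a)=\chi(a/\delta)\Big\{\log(1+h)+\frac h{1+h}\log\frac a\delta\Big\}\ge0,\\
\log\tilde R(a,b)=-V(a)\,\chi\big(100(b/a-1)\big)\,\{1-\chi(b/11)\}.
\end{gather*}
The function $\log\tilde R$ has compact support in $W$. Its second factor is nondecreasing in $b$, so only the last factor can contribute positively to $\partial_b\log\tilde R$. That contribution is $O(h\log n)=o(1)$, so $\partial_b\log\tilde R<1$ for large $n$. Also $\tilde\lambda=1+o(1)$ and $\tilde\Lambda_T/\Lambda_T=1+o(1)$ uniformly, where $\tilde\Lambda_T=\tilde\Lambda e^{\tilde\beta^\top x}$. Hence $\tilde\pi\in W$ and $\log\tilde R(\tilde\pi)=-V(\tilde\Lambda_T)$.

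We compute $\tilde\lambda_1=(\partial_t\tilde\Lambda_T)\exp\{-V(\tilde\Lambda_T)\}$ on three ranges.
\begin{itemize}
\item For $t\ge20\delta$, write $a=te^{2x_1}\ge2\delta$. Then $\tilde\Lambda_T=a(a/\delta)^h$, so $\partial_t\tilde\Lambda_T=(1+h)(a/\delta)^he^{2x_1}$ and $V(\tilde\Lambda_T)=\log(1+h)+h\log(a/\delta)$. Thus $\tilde\lambda_1=\lambda_1$ exactly.
\item For $t\le\delta/20$ we have $\tilde\Lambda=t$ and $V(\tilde\Lambda_T)=0$, so $\tilde\lambda_1=e^{\tilde\beta^\top x}$.
\item In between, $\tilde\lambda_1$ is a fixed smooth function of $(t/\delta,x_1,h)$ on a compact set, and it equals $\lambda_1$ at $h=0$.
\end{itemize}
In particular $|\tilde\lambda_1-\lambda_1|\lesssim h\,I(t\le20\delta)$, so $\tilde\lambda_1<\lambda_Y$. Lemma \ref{pert} provides a structure $\tilde\psi$ with observable hazards $\tilde\lambda_1$ and $\lambda_Y$.

\smallskip\noindent\emph{Membership in $\Psi$.} We check $\tilde\psi$, with constants that do not depend on $c_0$; taking $h=0$ covers $\psi$. Condition (E1) is clear, with $\tilde\lambda(0)=1$. By the three cases above, the derivatives of $\tilde\lambda_1-e^{\tilde\beta^\top x}$ in (E2) are $\lesssim h\,I(t\ge\delta/20)\lesssim t^\alpha$ in absolute value. The bound on $\lambda_Y$ is clear. Condition (E3) follows from $\tilde\Lambda_T\lesssim t$ and
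$$|V(a)|+|aV'(a)|\lesssim h\{1+\log(a/\delta)\}I(a\ge\delta)\lesssim a^\alpha.$$
For (E4) take $x=0$, $x'=\xi e_1+e_2$ and $s=2t/(e^{2\xi}+e)\le2t/(1+e)$, with $\xi\in[0,1]$. Then $\Lambda_Y(s|x')=\Lambda_Y(t|0)$, and uniformly in $t$ and $\xi$,
$$\frac{\tilde\Lambda_T(s|x')}{\tilde\Lambda_T(t|0)}=\{1+o(1)\}\frac{2e^{2\xi}}{e^{2\xi}+e}.$$
This ratio is below one at $\xi=0$ and above one at $\xi=1$. For some $\xi$ we thus have $\tilde\pi(s,x')=\tilde\pi(t,0)$, which is (E4).

\smallskip\noindent\emph{The testing bound.} The pair $(X,N_Y)$ has the same law under $\psi$ and $\tilde\psi$. The probability $P(\Delta=1|Y=t,X=x)=\lambda_1/\lambda_Y$ is bounded away from $0$ and $1$, and it changes by $O(h)I(t\le20\delta)$. The Kullback--Leibler divergence between the laws of the two samples is therefore $\lesssim n\delta h^2=c_0^2$. Choose $c_0$ so that it is at most $1/2$. By Pinsker's inequality the total variation distance is at most $1/2$. So, for any real or vector parameter, every estimator has under one of the two structures probability at least $1/4$ of an error at least half the distance between the two parameter values. Finally, $\|\tilde\beta-\beta\|=2c_0\eps$, and for large $n$
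$$\log\tilde\Lambda_T(t_0|x)-\log\Lambda_T(t_0|x)=h\{\log(t_0/\delta)+2x_1\}.$$
This is of exact order $\eps\log n$, and hence so is $S_T(t_0|x)-\tilde S_T(t_0|x)$. \hfill$\Box$

\end{document}
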